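\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Toric conical Calabi--Yau metrics by the real maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Berman's theorem that, on a $\Q$-Gorenstein
affine toric variety, the existence of a conical Calabi--Yau metric is
equivalent to volume minimization and to K-stability. Smoothness of the
metric on the regular locus is deduced from two pointwise inequalities for
a convex function on $\R^m$, each proved by one application of the maximum
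principle. The construction uses no resolution of singularities, no
transversal K\"ahler geometry and no approximating family of equations.
\end{abstract}
\maketitle

\section{Introduction}

Ricci flat K\"ahler cones are the local models for singularities of
K\"ahler--Einstein spaces, and the affine Yau--Tian--Donaldson
correspondence describes which varieties carry such a structure. Berman
\cite{Be} showed that all $\Q$-Gorenstein toric cones do. On the open
orbit the metric is given by a convex function, and the hard part of his
theorem is that it stays smooth across the toric divisors. We show that
this too can be read off from the convex function.

\subsection{Background}

Let $Y$ be a normal affine toric variety of dimension $m$, with compact
torus $T_m$ and fixed point $y_0$. Assume that $Y$ is $\Q$-Gorenstein, so
that $Y_{reg}$ carries a nowhere vanishing equivariant holomorphic
$m$-form $\Omega$, possibly multivalued. A vector $\xi$ in the Lie algebra
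of $T_m$ is a \emph{Reeb vector} if its weights $\lambda_i$ on the
non-constant monomials of $Y$ are positive. It is \emph{normalized} if
$\mathcal L_\xi\Omega=im\Omega$, and its \emph{volume} is
\begin{equation}\label{eq:vol}
V(\xi)=\lim_{t\to0^+}t^m\sum_ie^{-t\lambda_i}.
\end{equation}
A \emph{conical Calabi--Yau metric} with Reeb vector $\xi$ is a smooth
K\"ahler metric $\omega=dd^cr^2$ on $Y_{reg}$ whose potential $r^2$ is
positive, bounded near $y_0$ and satisfies
\begin{equation}\label{eq:CY}
\mathcal L_\xi r^2=0,\qquad \mathcal L_{-J\xi}r^2=2r^2,\qquad
(dd^cr^2)^m=c\,i^{m^2}\Omega\wedge\bar\Omega
\end{equation}
for a constant $c>0$. The last equation expresses Ricci flatness, and it
forces $\xi$ to be normalized.

Let $T$ be a compact torus of automorphisms of $Y$ whose Lie algebra
contains $\xi$. We may take $T\subset T_m$, since the automorphisms
commuting with $\xi$ form a linear algebraic group in which the
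complexification of $T_m$ is a maximal torus. A \emph{special test
configuration} is a $T$-equivariant $\C^*$-degeneration of $Y$ to an
affine variety with klt singularities. Up to a conventional factor, its
\emph{Futaki invariant} is the derivative at $\xi$ of the volume
functional of the central fiber. The direction of differentiation is the
generator of the $\C^*$-action, corrected by a multiple of $\xi$ so as to
preserve the normalization. The triple $(Y,T,\xi)$ is \emph{K-stable} if
$\xi$ is normalized and these invariants are non-negative, vanishing only
for product configurations. See \cite{CS1,CS2} and \cite[\S2.2]{LWX}, where
the term is K-polystable.

\subsection{The main result}

\begin{thm}[Berman \cite{Be}]\label{thm:main}
For $Y$, $T$ and $\xi$ as above, the following conditions are equivalent.
\begin{enumerate}
\item There is a conical Calabi--Yau metric with Reeb vector $\xi$.
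\item $\xi$ is the unique minimizer of $V$ among the normalized Reeb
vectors in the Lie algebra of $T_m$.
\item $(Y,T,\xi)$ is K-stable.
\end{enumerate}
The minimizer always exists, and the potential $r^2$ can be chosen
$T_m$-invariant and continuous on $Y$.
\end{thm}

For an isolated singularity the metric was constructed by Futaki, Ono and
Wang \cite{FOW}; see \cite{dBL} for cone angles and \cite[Lemma 3.1]{CCR}
for orbifold links. To prove smoothness in general, Berman resolves $Y$
and builds a transversal K\"ahler metric and a barrier on the resolution.
He then regularizes the data, solves a two-parameter family of equations
by the transversal Calabi--Yau theorem, proves uniform $L^\infty$ and
Laplacian bounds, the latter after \cite{BBEGZ}, and identifies the limit
by a uniqueness theorem. Nghiem \cite{Ng} extended this scheme to all Fano
cones by means of capacity estimates. Another route is Li's solution of
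the Yau--Tian--Donaldson conjecture for general Fano cones \cite{Li},
which rests on weighted solitons on singular log Fano varieties and on
finite generation theorems. Both later results are more general than
Theorem \ref{thm:main}, and both need more machinery.

Here we work only with the solution itself, on the open orbit. There
$r^2=f(x)$, with $x_j=\log|z_j|^2$ and $f$ convex. If $\{z_a=0\}$ is a
divisor in a smooth toric chart, then our two estimates say that locally
\[
\frac{\partial^2f}{\partial x_a^2}\le C\frac{\partial f}{\partial x_a}
\qquad\text{and}\qquad
\frac{\partial f}{\partial x_a}\le C|z_a|^2 .
\]
Thus the complex Hessian is bounded, and the Evans--Krylov theorem
applies. Some global input is unavoidable: He's example \cite{He},
$2(1+|z_1|^2)|z_2|$, is a torus invariant solution of
$\det(u_{i\bar j})=1$ which is singular along a divisor. The obstacle to a
global maximum principle is that the maximum may escape to the divisor,
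where nothing is known. We prevent this by tilting $\partial/\partial x_a$
slightly towards $-\xi$. The tilted derivative of $f$ is negative near the
divisor, so it serves as its own cutoff.

\subsection{Sources}

Section \ref{sec:real} is not new, but it is proved in full so that no
existence theorem has to be assumed. Volume minimization comes from
\cite{MSY} and the reduction to a convex body from \cite{Be}. The
variational argument follows \cite{BB,CK}; for toric Fano manifolds the
equation was first solved in \cite{WZ}. The new part is Section
\ref{sec:reg}. Its second order estimate is Pogorelov's computation
\cite{Po} with a different weight; compare the unweighted Hessian bound of
Klartag \cite{Kl}. Its first order estimate borrows the familiar device of
adding a convex function whose Laplacian controls a determinant, as in
\cite[Appendix]{Do}.

Apart from textbook facts, we quote the interior regularity theorems of
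Caffarelli and of Evans--Krylov. Exactly as in \cite{Be}, we also quote
from \cite{LWX} the implication $(1)\Rightarrow(3)$, which holds for every
Fano cone. These results are stated where they are used.

\section{The real Monge--Amp\`ere equation of a convex cone}
\label{sec:real}

Let $m\ge2$ and $n=m-1$. Let $\cC\subset\R^m$ be a closed convex cone with
non-empty interior and containing no line, and let $l$ be an interior point
of the dual cone $\cC^*$. Call an interior point $\xi$ of $\cC$ a
normalized Reeb vector if $\pr l\xi=m$, and put
\[
V(\xi)=\int_{\cC^*}e^{-\pr p\xi}\,dp,\qquad
P=P_\xi=\{p\in\cC^*:\pr p\xi=1\}.
\]
We write $h_K(x)=\max_{p\in K}\pr px$ for the support function of a
compact set $K$.

\begin{thm}\label{thm:real}
The restriction of $V$ to the normalized Reeb vectors has exactly one
critical point $\xi$, which is its minimizer. For this $\xi$ there is a
smooth function $f>0$ on $\R^m$ such that $\log f$ is convex and
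\begin{equation}\label{eq:f}
\det D^2f=e^{\pr lx},\qquad f(x+t\xi)=e^tf(x),\qquad
\sup_{\R^m}|\log f-h_P|<\infty .
\end{equation}
\end{thm}

We deduce this from the following case of \cite[Theorem 1.1]{BB}, which is
proved in Section \ref{sec:var}.

\begin{prop}\label{prop:body}
If $Q\subset\R^n$ is a convex body with barycenter $0$, then there is a
smooth convex function $\phi$ on $\R^n$ such that
$\det D^2\phi=e^{-\phi}$ and $\phi-h_Q$ is bounded.
\end{prop}

\subsection{Proof of Theorem \ref{thm:real}}

The normalized Reeb vectors form a bounded convex set, on which $V$ is
smooth and strictly convex. At a boundary point $\xi_0$ the convex set
$\{p\in\cC^*:\pr p{\xi_0}\le1\}$ is unbounded and so has infinite volume.
Hence $V\to\infty$ at the boundary, by Fatou's lemma. This proves the first
assertion.

Writing $p=sy$, with $s>0$ and $y\in P$, gives $dV=-mVb$, where $b$ is the
barycenter of $P$. At the critical point $b$ is thus a multiple of $l$,
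and $\pr b\xi=1$ gives $b=l/m$. So $Q=mP-l$ is a convex body with
barycenter $0$ in $\xi^\perp=(\R^m/\R\xi)^*$. Take $\phi$ on $\R^m/\R\xi$
as in Proposition \ref{prop:body} and set
\[
f=\exp\big((\phi+l)/m\big).
\]
Then $\log f$ is convex and the last two conditions in \eqref{eq:f} hold.
Use $l/m$ together with linear coordinates on $\R^m/\R\xi$ as coordinates
on $\R^m$. From $D^2f=f\,(d\log f\otimes d\log f+D^2\phi/m)$ we get
\[
\det D^2f=m^{-n}f^m\det D^2\phi=m^{-n}e^{\pr lx}.
\]
A constant multiple of $f$ therefore satisfies \eqref{eq:f} in the
original coordinates. \qed

\subsection{Variational proof of Proposition \ref{prop:body}}
\label{sec:var}

For an integrable convex function $u$ on the interior $Q^\circ$ put
\[
u^*(x)=\sup_{p\in Q^\circ}\big(\pr px-u(p)\big),\qquad
I(u)=\frac1{|Q|}\int_Qu,\qquad
\mathcal D(u)=I(u)-\log\int_{\R^n}e^{-u^*}.
\]
As the barycenter is $0$, adding an affine function to $u$ does not change
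$\mathcal D$. So we may assume that $u\ge u(0)=0$. Jensen's inequality on
small balls then gives $u\le C_KI(u)$ on each compact
$K\subset Q^\circ$. By convexity, $u\le1$ on the ball of radius
$c/(1+I(u))$ about $0$, where $c>0$ depends only on $Q$. Hence
\begin{equation}\label{eq:coer}
u^*(x)\ge\frac{c|x|}{1+I(u)}-1,\qquad
\mathcal D(u)\ge I(u)-n\log(1+I(u))-C.
\end{equation}
Thus $I$ is bounded along a minimizing sequence $u_j$, and a subsequence
converges locally uniformly to a convex function $u$. Clearly
$\liminf u_j^*\ge u^*$. Fatou's lemma applies to both terms of
$\mathcal D$, the second being dominated thanks to \eqref{eq:coer}. So $u$
minimizes $\mathcal D$.

Add a constant to $u$ so that $\phi=u^*$ satisfies $\int e^{-\phi}=|Q|$.
For $g\in C_c(\R^n)$ and $p\in Q^\circ$ let
\[
u_t(p)=\sup_x\big(\pr px-\phi(x)-tg(x)\big).
\]
Then $|u_t-u|\le|t|\sup|g|$ and $u_t^*\le\phi+tg$. It follows that
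$I(u_t)-\log\int e^{-\phi-tg}$, which is at least $\mathcal D(u_t)$, is
minimal at $t=0$. If $u$ is differentiable at $p$, then the supremum
defining $u_0(p)$ is attained only at $\nabla u(p)$, so that
$\partial_tu_t(p)|_{t=0}=-g(\nabla u(p))$. Differentiating under the
integrals gives
\[
\int_Qg(\nabla u)\,dp=\int_{\R^n}g\,e^{-\phi}\,dx .
\]
This is the equation $\det D^2\phi=e^{-\phi}$ in the sense of Alexandrov.
Letting $g$ increase to $|x|^{n+1}$ shows that $\nabla u\in L^{n+1}(Q)$.
By Morrey's inequality $u$ is bounded, and hence so is $\phi-h_Q$.

For smoothness we use Caffarelli's theorems on Alexandrov solutions with a
positive, locally H\"older continuous right hand side. The set where such
a solution agrees with a supporting affine function is either a point or
has no extreme point in the domain \cite{Ca1}, and a strictly convex
solution is locally $C^{2,\alpha}$ \cite{Ca2}. A non-empty closed convex
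subset of $\R^n$ without extreme points contains a line, and by
\eqref{eq:coer} the function $\phi$ is not affine on any line. So $\phi$
is strictly convex and locally $C^{2,\alpha}$. It is smooth by Schauder
theory. \qed

\section{From the convex function to the toric variety}

\subsection{Toric notation}

We follow \cite{CLS}. If $m=1$, then $Y=\C$ and the only normalized Reeb
vector is that of the flat metric, so let $m\ge2$. Write
$Y=\operatorname{Spec}\C[\cC^*\cap\Z^m]$, and let $v_1,\dots,v_d$ be the
primitive generators of the edges of $\cC$. The $\Q$-Gorenstein condition
provides $l\in\Q^m$ with
\[
\pr l{v_a}=1\quad(1\le a\le d),\qquad
\Omega=z^l\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_m}{z_m}
\quad\text{on }(\C^*)^m .
\]
The weight of $\xi$ on $z^p$ is $\pr p\xi$, and \eqref{eq:vol} is a limit
of Riemann sums. So the normalized Reeb vectors and their volumes are
those of Section \ref{sec:real}.

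\subsection{Reduction to the existence statement}

The implication $(1)\Rightarrow(3)$ is a case of the following theorem
\cite[Corollary 4.2]{LWX}: a polarized $\Q$-Gorenstein klt affine cone
that admits a conical Calabi--Yau metric is K-stable. It applies because
$\Q$-Gorenstein toric varieties are klt.

For $(3)\Rightarrow(2)$, note that every $\eta\in\Z^m$ generates a
$T$-equivariant product configuration. Its Futaki invariant is a fixed
non-zero multiple of $dV_\xi(\eta-\pr l\eta\xi/m)$. Using both $\eta$ and
$-\eta$, we see that $\xi$ is a critical point of $V$ on the normalized
Reeb vectors. By Theorem \ref{thm:real} it is the unique minimizer.

It remains to construct the metric when $\xi$ is the minimizer. If $y_0$
is a smooth point, then $Y=\C^m$ and $V=1/(\xi_1\cdots\xi_m)$, so
$\xi=(1,\dots,1)$ and we take $r^2=|z|^2$. From now on assume that
$y_0\notin Y_{reg}$.

\subsection{The metric on the open orbit and its potential}
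\label{sec:orbit}

Take $f$ from Theorem \ref{thm:real} and regard it as a function on
$(\C^*)^m$ through $x_j=\log|z_j|^2$. Then
\begin{equation}\label{eq:hess}
\frac{\partial^2f}{\partial z_i\partial\bar z_j}
=\frac1{z_i\bar z_j}\,\frac{\partial^2f}{\partial x_i\partial x_j},
\end{equation}
and the flow of $-J\xi$ is $x\mapsto x+2t\xi$. So $dd^cf$ is a K\"ahler
form on the open orbit, where $r^2=f$ satisfies \eqref{eq:CY}.

\begin{lem}\label{lem:cont}
The function $f$ extends continuously to $Y$ and vanishes only at $y_0$.
\end{lem}

\begin{proof}
For each vertex $p_i$ of $P$, the function $\rho_i=e^{\pr{p_i}x}$ is a
positive power of the modulus of a monomial on $Y$. So the $\rho_i$ are
continuous on $Y$, and their only common zero is $y_0$. By \eqref{eq:f},
$f$ is comparable to $\max_i\rho_i$, and the Legendre transform $u$ of
$\log f$ is bounded on $P$ and infinite elsewhere. Thus
\[
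f=\max\Big\{e^{-u(\sum t_ip_i)}\prod_i\rho_i^{t_i}\ :\
t_i\ge0,\ \sum t_i=1\Big\}.
\]
With $0^0=1$, this formula makes sense on $Y$. It is lower semicontinuous,
as a supremum of continuous functions. It is also upper semicontinuous,
since the expression being maximized is jointly upper semicontinuous and
$t$ ranges over a compact set.
\end{proof}

\section{Smoothness across the toric divisors}\label{sec:reg}

\subsection{The setup}

Subscripts denote derivatives along constant vectors of $\R^m$. We call
$q\in\R^m$ a \emph{root} for $v_a$ if
\[
\pr q{v_a}=-1\qquad\text{and}\qquad \pr q{v_b}\ge0\quad\text{for }b\ne a .
\]
The integral roots are those of Demazure \cite{De}.

\begin{prop}\label{prop:est}
Let $q$ be a root for $v_a$. There is a constant $C$ such that, on $\R^m$,
\begin{align}
f_{v_av_a}&\le Cf_{v_a},\label{eq:second}\\
f_{v_a}&\le Ce^{-\pr qx}f^{1+\pr q\xi}.\label{eq:first}
\end{align}
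\end{prop}

Both inequalities are invariant under translation along $\xi$, so it is
enough to prove them on $\Sigma=\{f=1\}$. Since $\log f$ is convex and
$\log f-h_P$ is bounded, $d\log f$ takes values in $P$. In particular
\begin{equation}\label{eq:grad}
0<f_{v_a}\le Cf,
\end{equation}
where the first inequality is strict because $f_{v_av_a}>0$. On $\Sigma$
we also have
\begin{equation}\label{eq:sigma}
\pr px\le C\pr p\xi\quad\text{for all }p\in\cC^*,\qquad
\pr{df(x)}x\ge1-f(0).
\end{equation}
The first bound holds because $h_P\le C$ on $\Sigma$, and the second
because $f$ is convex.

Let $L=f^{ij}\partial_i\partial_j$, where $(f^{ij})$ is the inverse of
$D^2f$. This operator does not depend on the choice of linear coordinates.
If $\pr lv=1$, then differentiating $\log\det D^2f=\pr lx$ along $v$ gives
$Lf_v=1$. Therefore
\begin{equation}\label{eq:L}
L\log f_v=\frac1{f_v}-\frac{f_{vv}}{f_v^2},\qquad
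Lf_{vv}=f^{ik}f^{jh}f_{vij}f_{vkh}.
\end{equation}

\subsection{The second order estimate}

We prove \eqref{eq:second} at a point $x_0\in\Sigma$. Put $v=v_a$ and
\[
w(x)=2+\pr{df(x_0)}{x-x_0}-f(x).
\]
This function is strictly concave with maximum $w(x_0)=1$, so $S=\{w>0\}$
is bounded. Convexity of $\log f$ gives
$\pr{df(x_0)}{x-x_0}\le\log f(x)$. Hence $f<2+\log f$ on $S$, and so $f<4$
there. By \eqref{eq:grad}, $f_v$ and $w_v$ are bounded on $S$
independently of $x_0$.

The function $G=wf_{vv}/f_v$ vanishes on $\partial S$ and so has a maximum
in $S$. Choose linear coordinates such that, at the maximum point,
$f_{ij}=\delta_{ij}$ and $v=\sqrt{f_{vv}}\,\partial_1$. There
\[
Lf_{vv}=\sum_{i,j}f_{vij}^2\ge f_{v11}^2+2\sum_{i>1}f_{v1i}^2
=\frac1{f_{vv}}\Big(f_{vv1}^2+2\sum_{i>1}f_{vvi}^2\Big).
\]
For $i>1$ we have $f_{vi}=0$ and $G_i=0$, so
\[
L\log f_{vv}\ge\sum_{i>1}\frac{f_{vvi}^2}{f_{vv}^2}
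=\sum_{i>1}\frac{w_i^2}{w^2}.
\]
Also $L\log w=-m/w-\sum_iw_i^2/w^2$ and $w_1^2=w_v^2/f_{vv}$. Together
with \eqref{eq:L} this gives
\[
0\ge L\log G\ge
\frac{f_{vv}}{f_v^2}-\frac1{f_v}-\frac mw-\frac{w_v^2}{w^2f_{vv}}.
\]
Multiplying by $wf_v$ yields $G\le w+mf_v+w_v^2/G$. So the maximum of $G$
is bounded independently of $x_0$. As $w(x_0)=1$, this proves
\eqref{eq:second}. \qed

\subsection{The first order estimate}

We now prove \eqref{eq:first}. The vector $q+l$ vanishes on $v_a$ and is
positive on the other $v_b$. It therefore lies in the relative interior of
the $n$-dimensional facet $\cC^*\cap v_a^\perp$, and we can write
\[
q+l=p_1+\dots+p_n
\]
with linearly independent $p_j$ in that facet. For small $\epsilon>0$ tilt
these data by setting
\[
v=\frac{v_a-\epsilon\xi}{1-m\epsilon},\qquad
p_j^\epsilon=p_j-\pr{p_j}v\,l,\qquad
q^\epsilon=p_1^\epsilon+\dots+p_n^\epsilon-l .
\]
Then $\pr lv=1$, $\pr{p_j^\epsilon}v=0$ and $\pr{q^\epsilon}v=-1$. Since
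$\pr{p_j}v<0$, we have $p_j^\epsilon\in\cC^*$ and $q^\epsilon=q+\tau l$
with $\tau>0$. On the open set $\{f_v>0\}$ consider
\[
H=\log f_v+\pr{q^\epsilon}x+\psi,\qquad
\psi=\sum_{j=1}^ne^{\pr{p_j^\epsilon}x}.
\]
The function $\psi$ is convex and $\psi_v=0$. By \eqref{eq:sigma}, $\psi$,
$\psi_\xi$ and $\psi_{\xi\xi}$ are bounded on $\Sigma$, uniformly in
$\epsilon$. We will bound $H$ from above, uniformly in $\epsilon$, on
$\Sigma_+=\Sigma\cap\{f_v>0\}$. This set is non-empty for small
$\epsilon$.

\smallskip
\emph{Step 1: $H$ attains its maximum on $\Sigma_+$.}
For $x\in\Sigma_+$ the point $y=df(x)\in P$ satisfies
$\pr y{v_a}>\epsilon$. Since $q$ is a root, $y+\epsilon q\in\cC^*$. Since
$l$ is interior to $\cC^*$, this cone contains the closed ball of some
radius $\delta>0$ about $y+\epsilon q^\epsilon$, where $\delta$ depends on
$\epsilon$ but not on $x$. Apply \eqref{eq:sigma} with
$p=y+\epsilon q^\epsilon+\delta x/|x|$ to get
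\[
\epsilon\pr{q^\epsilon}x\le C-\delta|x|\qquad\text{on }\Sigma_+ .
\]
As $f_v$ and $\psi$ are bounded on $\Sigma$, it follows that
$H\to-\infty$ as $|x|\to\infty$ in $\Sigma_+$. Also $H\to-\infty$ at the
boundary of $\Sigma_+$, where $f_v=0$. So there is a maximum point. Steps
2 and 3 take place at this point, with constants independent of
$\epsilon$.

\smallskip
\emph{Step 2: $f_v\le f_{vv}$ and $L\psi\le C$.}
There is a Lagrange multiplier $\mu$ such that $dH=\mu\,df$, and
$D^2H\le\mu D^2f$ on the tangent space $T\Sigma$. By homogeneity,
$f_\xi=f$ and $(\log f_v)_\xi=1$ identically. Evaluating $dH=\mu\,df$ on
$\xi$ and on $v$ thus gives
\begin{equation}\label{eq:crit}
\mu=1+\pr{q^\epsilon}\xi+\psi_\xi\le C,\qquad
\frac{f_{vv}}{f_v}=1+\mu f_v .
\end{equation}
By \eqref{eq:L}, the second identity says that $L\log f_v=-\mu$. Next,
$D^2f(\xi,\cdot)=df$, so $\xi$ is a unit normal to $\Sigma$ for the metric
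$D^2f$. Splitting the trace $LH$ into its tangential and normal parts, we
obtain
\[
-\mu+L\psi=LH\le n\mu+H_{\xi\xi}=n\mu+\psi_{\xi\xi}.
\]
Now $L\psi-\psi_{\xi\xi}$ is the trace of $D^2\psi\ge0$ on $T\Sigma$, so
\[
0\le L\psi-\psi_{\xi\xi}\le m\mu .
\]
In particular $\mu\ge0$. Both claims now follow from \eqref{eq:crit}.

\smallskip
\emph{Step 3: $H\le C$.}
Use the coordinates $s_0=\pr lx$ and $s_j=\pr{p_j^\epsilon}x$,
$1\le j\le n$. Then $v=\partial/\partial s_0$. The Jacobian of this change
of variables does not depend on $\epsilon$, so
$\det D_s^2f=\kappa e^{s_0}$ with a fixed $\kappa>0$. Cramer's rule and
Hadamard's inequality, applied to the inverse Hessian, give
\[
\frac{f_{vv}}{\kappa e^{s_0}}=\det(f^{ij})_{1\le i,j\le n}
\le\prod_{j=1}^nf^{jj}.
\]
We have $\pr{q^\epsilon}x=s_1+\dots+s_n-s_0$ and
$L\psi=\sum_{j\ge1}e^{s_j}f^{jj}$. So, by Step 2,
\[
f_v\,e^{\pr{q^\epsilon}x}\le f_{vv}\,e^{\pr{q^\epsilon}x}
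\le\kappa\prod_{j=1}^ne^{s_j}f^{jj}\le\kappa\,(L\psi)^n\le C .
\]
Thus $H\le C$ at its maximum point.

\smallskip
Since $\psi\ge0$, we conclude that $f_v\,e^{\pr{q^\epsilon}x}\le C$ on all
of $\Sigma$. Letting $\epsilon\to0$ proves \eqref{eq:first}. \qed

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}

A point of $Y_{reg}$ lies in the orbit of a face of $\cC$ whose
generators, say $v_1,\dots,v_k$, extend to a basis of $\Z^m$. In the
corresponding coordinates it lies in a toric chart
$\C^k\times(\C^*)^{m-k}$. Fix a relatively compact ball $U$ about the
point in this chart. By Lemma \ref{lem:cont}, $f$ is continuous on $U$ and
lies between two positive constants. We first bound its complex Hessian on
$U^*=U\cap(\C^*)^m$.

Choose $p\in\cC^*$ that vanishes on $v_1,\dots,v_k$ and is positive on the
other $v_b$. Then $\pr px$ involves only $x_{k+1},\dots,x_m$, so it is
bounded on $U^*$. For $a\le k$ and large $R$, the linear function
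$\pr qx=R\pr px-x_a$ is a root for $v_a$. Proposition \ref{prop:est} gives
\[
\partial^2f/\partial x_a^2\le Ce^{x_a}=C|z_a|^2\qquad(a\le k).
\]
By \eqref{eq:second} and \eqref{eq:grad}, all the $f_{v_bv_b}$ are bounded
on $U^*$. Since the $v_b$ span $\R^m$ and $f$ is convex,
$\partial^2f/\partial x_j^2$ is bounded for $j>k$ as well. In view of
\eqref{eq:hess}, the positive matrix
$A=(\partial^2f/\partial z_i\partial\bar z_j)$ has bounded trace on $U^*$.
Moreover $l_1=\dots=l_k=1$, so
\begin{equation}\label{eq:logdet}
\log\det A=g:=\sum_{j>k}(l_j-1)\log|z_j|^2 ,
\end{equation}
and $g$ is smooth on the whole chart. Hence
$\Lambda^{-1}\le A\le\Lambda$ on $U^*$ for some constant $\Lambda$.

The rest is standard. The functions $f$ and $\Lambda|z|^2-f$ are
continuous on $U$ and subharmonic off the polar set $U\setminus U^*$, so
they are subharmonic on $U$. Thus the distributional Laplacian of $f$ is
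bounded, and $f\in W^{2,s}_{loc}(U)$ for all $s<\infty$. As in \cite{Wa},
we extend the operator to a uniformly elliptic one. Put
\[
F(A)=\min_{\Lambda^{-1}\le B\le\Lambda}
\big(\operatorname{tr}(BA)-\log\det B-m\big),
\]
where $B$ is Hermitian. This is a concave, uniformly elliptic function of
the real Hessian, and it equals $\log\det A$ when
$\Lambda^{-1}\le A\le\Lambda$. So $f$ solves $F(A)=g$ almost everywhere,
and hence in the viscosity sense by Bony's maximum principle \cite{Lio}.
Viscosity solutions of concave uniformly elliptic equations $F(D^2f)=g$
with smooth $g$ are locally $C^{2,\alpha}$ for some $\alpha>0$; this is
the Evans--Krylov theorem in the form \cite[Theorems 6.6 and 8.1]{CC}.
Schauder theory, applied to \eqref{eq:logdet}, now shows that $f$ is
smooth on $U$.

By continuity, the bound $A\ge\Lambda^{-1}$ and the equations
\eqref{eq:CY} hold throughout $U$. Thus $dd^cf$ is a $T_m$-invariant
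conical Calabi--Yau metric on $Y_{reg}$, with potential continuous on $Y$.
This proves $(2)\Rightarrow(1)$ and completes the proof of Theorem
\ref{thm:main}. \qed

\end{document}
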